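\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\II}{I\!\!I}
\newcommand{\III}{I\!\!I\!\!I}
\newcommand{\hyp}{\mathfrak{h}}
\newcommand{\conf}{\mathfrak{c}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Ends}{\mathcal{E}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arctanh}{arctanh}

\title[Limits of Labourie's parametrizations]{Metrics at infinity and limits of Labourie's parametrizations of hyperbolic ends}
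\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The constant curvature surfaces of a hyperbolic end give two families of parametrizations of the space of ends, due to Labourie. Mazzoli proved that they converge to the Schwarzian and Thurston parametrizations. We give a direct proof, based on one classical formula that compares two conformal metrics at infinity. The first limit follows from an algebraic identity. The second follows from the maximum principle and an integration by parts along a closed curve. The proof also shows that the first family is smooth up to its limit, and it gives a rate of convergence for the second.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a closed oriented surface $\Sigma$ of genus at least $2$. We write $\Teich^\conf$ or $\Teich^\hyp$ for its Teichm\"uller space, according to whether its points are regarded as conformal or as hyperbolic structures. Let $\Ends(\Sigma)$ be the space of marked \emph{hyperbolic ends}: hyperbolic manifolds $E\cong\Sigma\times(0,\infty)$ that are complete on one side and bounded by a concave pleated surface $\partial E$ on the other.

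Either side determines $E$. The pleated surface has a hyperbolic metric $m$ and a bending lamination $\mu$, which give the \emph{Thurston parametrization} $\Th(E)=(m,\mu)\in\Teich^\hyp\times\ML$. If $L_\mu$ is the length function of $\mu$, we put $dL(m,\mu)=(m,d(L_\mu)_m)\in T^*\Teich^\hyp$. The ideal boundary $\partial_\infty E$ has a complex projective structure. Let $c_0$ be its conformal structure, and let $q_0$ be the Schwarzian derivative, in projective charts, of the uniformizing map onto the disc. The \emph{Schwarzian parametrization} is $\Sch(E)=(c_0,q_0)\in T^*\Teich^\conf$; it defines the smooth structure of $\Ends(\Sigma)$.

Between the two sides, $E$ is foliated by surfaces $\Sigma_k$ of constant curvature $k\in(-1,0)$ \cite{Lab91}. Throughout the paper
\[
t=\sqrt{k+1}.
\]
Let $I,\II,\III$ be the fundamental forms of $\Sigma_k$, and let $B$ be its shape operator, which is positive with $\det B=t^2$. We set
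\[
b=B/t,\qquad h=(1-t^2)\,I,\qquad h^*=h(b\cdot,b\cdot).
\]
The metrics $h,h^*$ are hyperbolic. They form a \emph{normalized pair}, meaning that $b$ is positive, $h$-self-adjoint, Codazzi and of determinant $1$. Any two points $m,m^*\in\Teich^\hyp$ are represented by a normalized pair, unique up to isotopy \cite{Lab92,Sch93}, and one defines $L_{m^*}(m)=\int_\Sigma\tr b\,da_h$ \cite{BMS15}. Let $m_k,m_k^*$ be the classes of the metrics $h,h^*$ of $\Sigma_k$. Let $c_k$ be the conformal class of $\II$; the $(2,0)$-part $h^{2,0}$ of $h$ with respect to $c_k$ is holomorphic. With the scaling of \cite{Maz24}, Labourie's parametrizations are
\begin{align*}
\Phi_k(E)&=(c_k,q_k)\in T^*\Teich^\conf, & q_k&=\frac{2t}{1-t^2}\,h^{2,0},\\
\Psi_k(E)&=(m_k,\zeta_k)\in T^*\Teich^\hyp, & \zeta_k&=\frac{t}{1-t^2}\,d(L_{m_k^*})_{m_k}.
\end{align*}
Our purpose is to give a simple proof of the following.

\begin{theoremx}\label{thm:A}
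\leavevmode
\begin{enumerate}[i)]
\item Put $\Phi_0=\Sch$. Then $(k,E)\mapsto\Phi_k(E)$ is smooth on $(-1,0]\times\Ends(\Sigma)$. In particular $\Phi_k\to\Sch$ as $k\to0$, with all derivatives, uniformly on compact sets.
\item As $k\to-1$, $\Psi_k\to dL\circ\Th$ uniformly on compact sets. On each compact set the error is $O((k+1)^{1/4})$, for any Riemannian metric on $T^*\Teich^\hyp$.
\end{enumerate}
\end{theoremx}

The two limits are Mazzoli's theorem \cite[Theorem~A]{Maz24}, where the first is proved locally in $C^1$ and the second pointwise. His proof builds on earlier asymptotic theorems. For the first limit it uses the work of Quinn \cite{Qui20}, who solves the fully nonlinear equation of $\Sigma_k$ near infinity and expands the fundamental forms. For the second it passes to the dual de Sitter spacetime \cite{BB09}. It then applies Belraouti's theorem on the degeneration of Cauchy surfaces to a real tree \cite{Bel17}, the convergence of smooth grafting to grafting \cite{BMS13}, the continuity of the total mean curvature, and the analyticity of $L_{m^*}$ \cite{BMS15}.

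We use none of these results. In particular, the length spectrum of $\III$ plays no role. Instead we look at the conformal metric $g_k=I+2\II+\III$ on $\partial_\infty E$ and at the tensor $I-\III$, which is a second order expression in $g_k$. For i), the identity
\[
I-\III=h+2t\re q_k
\]
gives a formula for $\Sch\circ\Phi_k^{-1}$ in which one can simply set $k=0$. For ii), it is enough to prove a uniform estimate when $\mu$ is a weighted multicurve. In that case the maximum principle shows that $g_k$ is $C^1$-close to the explicit grafted metric. The coordinates of $\Psi_k(E)$ are read from a linear differential equation along closed curves, and one integration by parts removes the second derivatives from the comparison.

Several ingredients are borrowed. The calculus of metrics at infinity is due to Epstein \cite{Eps84}, Osgood and Stowe \cite{OS92}, and Krasnov and Schlenker \cite{KS08} (see also \cite{Sch17,BrB24}); Quinn starts from it too. The rescaling in i) is akin to the conformal limit of Higgs bundles \cite{DFK21,SG24}. The affine holonomy that we use in ii) was attached to a lamination by Mess \cite{Mes07}, and to a Codazzi tensor by Bonsante and Seppi \cite{BS16}.

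\subsection*{Outline of the paper}
Section~\ref{sec:prelim} states the background results used for Theorem~\ref{thm:A} and derives the formulas at infinity. Section~\ref{sec:limits} proves Theorem~\ref{thm:A}. Section~\ref{sec:volumes} is a complement: it recovers Theorems B--F of \cite{Maz24} without the variation formula for the dual volume of the convex core.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic maps and length functions}\label{subsec:harmonic}

Let $\sigma$ be a hyperbolic metric on $\Sigma$, and let $q$ be a holomorphic quadratic differential for its conformal class. There is a unique hyperbolic metric $h(\sigma,q)$ with $(2,0)$-part $q$ \cite{Wol89}, namely
\[
h(\sigma,q)=2\re q+(e^{2\psi}+|q|_\sigma^2e^{-2\psi})\,\sigma,
\qquad
\Delta_\sigma\psi=e^{2\psi}-|q|_\sigma^2e^{-2\psi}-1 .
\]
Clearly $h(\sigma,0)=\sigma$. The linearized equation is $\Delta_\sigma$ minus a positive function, so $h(\sigma,q)$ depends smoothly on $(\sigma,q)$. For the same reason, the hyperbolic metric conformal to a Riemannian metric depends smoothly on that metric.

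At a normalized pair we have \cite[Lemma~7.9]{BMS15}
\begin{equation}\label{eq:dL}
dL_{m^*}(\delta h)=\frac12\int_\Sigma\big\langle\delta h,\,(\tr b)h-h(b\cdot,\cdot)\big\rangle_h\,da_h .
\end{equation}
Indeed, fix $h^*$, define $b$ by $b^2=h^{-1}h^*$, and write $\delta h=h(a\cdot,\cdot)$. Then $\delta\tr b=-\frac12\tr(ab)$ and $\delta\,da_h=\frac12\tr a\,da_h$, which gives the right-hand side. By the Codazzi equation $(\tr b)h-h(b\cdot,\cdot)$ is divergence free, so the isotopy that keeps the pair normalized contributes nothing.

We also need the following standard facts. Weighted multicurves are dense in $\ML$, the intersection number $\iota$ is continuous, and the lengths $L_\alpha$ of simple closed curves define the topology of $\Teich^\hyp$ \cite{FLP79}. The map $dL$ is continuous \cite{Ker85}. Near any point of $\Teich^\hyp$, finitely many of the $L_\alpha$ are coordinates, and the corresponding Fenchel--Nielsen twist fields $\tw_\alpha$ form a frame \cite{Wlp82}.

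\subsection{Hyperbolic ends}

The \emph{Gauss map} sends a point of $\Sigma_k$ to the endpoint in $\partial_\infty E$ of its normal ray.

\begin{theorem}[Labourie \cite{Lab91,Lab92}]\label{thm:labourie}
Each end $E$ has a unique foliation by convex surfaces $\Sigma_k$ of constant curvature $k\in(-1,0)$. The Gauss map of each leaf is a diffeomorphism compatible with the markings, and each $\Phi_k\colon\Ends(\Sigma)\to T^*\Teich^\conf$ is a diffeomorphism.
\end{theorem}

We always identify $\Sigma_k$ with $X=\partial_\infty E$ by the Gauss map.

\begin{theorem}[Thurston, see \cite{KT92,Dum09}]\label{thm:thurston}
The map $\Th$ is a homeomorphism. If $\Th(E)=(m,\mu)$, then $X$ is the projective grafting of $m$ along $\mu$.
\end{theorem}

We only need to describe grafting along a multicurve $\mu=\sum\theta_\gamma\gamma$. One cuts $(\Sigma,m)$ along each geodesic $\gamma$ and inserts the cylinder $\gamma\times[0,\theta_\gamma]$ with the metric $ds^2+d\theta^2$. The result is a conformal metric $\bar g$ on $X$. We call the boundary circles of the cylinders \emph{seams}. Near a seam there is a projective chart $z$ in which
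\begin{equation}\label{eq:seam}
\bar g=\frac{|dz|^2}{(\im z)^2}\quad\text{for }\re z\ge0,
\qquad
\bar g=\frac{|dz|^2}{|z|^2}\quad\text{for }z=ie^{s+i\theta},\ \theta\ge0 .
\end{equation}
These two expressions hold, in suitable projective charts, throughout the hyperbolic pieces and the cylinders respectively. So $\bar g$ is $C^{1,1}$, it is smooth on each closed piece, and the seams are geodesics.

\subsection{Metrics at infinity}

Identify $\mathbb{CP}^1$ with the space of future null rays of $\R^{3,1}$. A conformal metric $g$ on $X$ determines a unique lift $\xi$ of the developing map to the future light cone with $\langle d\xi,d\xi\rangle=g$. There is then a unique null vector $\eta$ with $\langle\xi,\eta\rangle=-2$ and $\langle d\xi,\eta\rangle=0$. The tensor
\[
S(g)=\langle d\xi,d\eta\rangle
\]
descends to $X$. The next lemma is classical \cite{Eps84,OS92,KS08}.

\begin{lemma}\label{lem:S}
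For every function $u$,
\begin{equation}\label{eq:change}
S(e^{2u}g)=S(g)+2\Hess_gu-2\,du^2+|du|_g^2\,g .
\end{equation}
Moreover:
\begin{enumerate}[a)]
\item the metric $g_k=I((1+B)\cdot,(1+B)\cdot)$ is conformal on $X$, and $S(g_k)=I-\III$;
\item the conformal hyperbolic metric $\sigma_0$ of $X$ has $S(\sigma_0)=\sigma_0+2\re q_0$;
\item if $\mu$ is a multicurve, then $S(\bar g)=\bar g$ on the hyperbolic pieces and $S(\bar g)=ds^2-d\theta^2$ on the cylinders.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(e^u\xi,e^{-u}\eta')$, with $\eta'=\eta+2\,d\xi(\nabla u)+|du|^2\xi$, satisfies the defining conditions for $e^{2u}g$. Hence $S(e^{2u}g)=\langle d\xi+\xi\,du,d\eta'\rangle$. We have $\langle\xi,d\eta'\rangle=-\langle d\xi,\eta'\rangle=-2\,du$. Since $\xi$ is an isometric immersion, we also have $\langle d\xi,d\eta'\rangle=S(g)+2\Hess u+|du|^2g$. This proves \eqref{eq:change}.

Let $x$ be the developed surface $\Sigma_k$ in $\Hyp^3\subset\R^{3,1}$, and let $n$ be its normal, so that $dn=dx\circ B$. The Gauss map is the ray of $x+n$. Taking $\xi=x+n$ and $\eta=x-n$ gives a).

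For the flat metric $|dz|^2$ of a projective chart, $\xi=\big(\frac{1+|z|^2}2,z,\frac{1-|z|^2}2\big)$ and $\eta=(2,0,-2)$ is constant. So $S(|dz|^2)=0$, and \eqref{eq:change} becomes
\[
S(e^{2\varphi}|dz|^2)=4\re\big((\varphi_{zz}-\varphi_z^2)\,dz^2\big)+4\varphi_{z\bar z}\,|dz|^2 .
\]
If $e^\varphi=2|f'|/(1-|f|^2)$, then $2(\varphi_{zz}-\varphi_z^2)$ is the Schwarzian derivative of $f$, and $4\varphi_{z\bar z}=e^{2\varphi}$. This gives b) and the first half of c). For $\varphi=-\log|z|$ we obtain $\re(dz^2/z^2)=ds^2-d\theta^2$.
\end{proof}

\section{Limits of the foliation by \texorpdfstring{$k$}{k}-surfaces}\label{sec:limits}

\subsection{The limit of \texorpdfstring{$\Phi_k$}{Phik}}\label{subsec:phi}

With respect to the metric $h(b\cdot,\cdot)\in c_k$, the tensors $h$ and $h^*$ are given by the operators $b^{-1}$ and $b$. Their traces agree and their sum is scalar, because $\det b=1$. So the traceless part of $h$ is $2\re h^{2,0}=\frac12(h-h^*)$, and
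\begin{equation}\label{eq:key}
S(g_k)=I-\III=\frac{h-t^2h^*}{1-t^2}=h+\frac{t^2}{1-t^2}(h-h^*)=h+2t\re q_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}, part i)]
Represent the points $c\in\Teich^\conf$ by a smooth family of hyperbolic metrics $\sigma_c$. For $t\in(0,1]$ and $(c,q)\in T^*\Teich^\conf$, define
\[
h=h\Big(\sigma_c,\frac{1-t^2}{2t}\,q\Big),\qquad
g=\frac{h\big((1+tb)\cdot,(1+tb)\cdot\big)}{(1+t)^2},
\]
where $b$ is the operator of determinant $1$ for which $h(b\cdot,\cdot)$ is a metric conformal to $\sigma_c$. Let $e^{2w}g$ be the hyperbolic metric conformal to $g$. All these objects are smooth in $(t,c,q)$, up to and including $t=1$. At $t=1$ we have $h=g=\sigma_c$ and $w=0$.

For $t<1$, the tensors $h$ and $b$ are, up to isotopy, those of the leaf $\Sigma_k$ of the end $\Phi_k^{-1}(c,q)$. Then $g=\frac{1-t}{1+t}\,g_k$, so $S(g)=S(g_k)$ by \eqref{eq:change}. By Lemma~\ref{lem:S} and \eqref{eq:key}, the point $(c_0,q_0)=\Sch\circ\Phi_k^{-1}(c,q)$ is given by
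\[
c_0=[g],\qquad
2\re q_0=2t\re q+(h-e^{2w}g)+2\Hess_gw-2\,dw^2+|dw|_g^2\,g .
\]
The right-hand sides are smooth up to $t=1$, where they give $(c_0,q_0)=(c,q)$.

Therefore $(k,y)\mapsto(k,\Sch\circ\Phi_k^{-1}(y))$ is a smooth self-map of $(-1,0]\times T^*\Teich^\conf$. It is the identity on the slice $k=0$, and a diffeomorphism on every other slice by Theorem~\ref{thm:labourie}. By the inverse function theorem its inverse $(k,y)\mapsto(k,\Phi_k\circ\Sch^{-1}(y))$ is smooth.
\end{proof}

\subsection{The limit of \texorpdfstring{$\Psi_k$}{Psik}}

In the next three lemmas $t\le\frac12$, and $\Th(E)=(m,\mu)$ with $\mu=\sum\theta_\gamma\gamma$ a multicurve. We write
\[
g=g_k=e^{2u}\bar g,\qquad S=S(g),\qquad\bar S=S(\bar g).
\]
Norms and Hessians refer to $\bar g$. The function $u$ is $C^1$ on $X$ and smooth on each closed piece, where \eqref{eq:change} applies.

\subsubsection*{Comparing the metrics at infinity}

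The lower bound on $u$ below is a known property of the grafted metric \cite{BBB19,Smi21}. The upper bound corresponds to Labourie's bound on the distance from $\Sigma_k$ to $\partial E$, recalled in \cite[Section~3.2]{Maz24}.

\begin{lemma}\label{lem:C1}
We have $0\le u\le\arctanh t$ and $|du|^2\le8t$.
\end{lemma}

\begin{proof}
The eigenvalues of $S$ relative to $g$ are $\frac{1-\kappa}{1+\kappa}$, where $\kappa$ runs over the principal curvatures. They lie in $(-1,1)$, and the larger one is at least $\frac{1-t}{1+t}$ because $\det B=t^2$. The eigenvalues of $\bar S$ relative to $\bar g$ are $1$ and $\pm1$.

At a maximum of $u$, \eqref{eq:change} gives $S\le\bar S\le\bar g$, so $\frac{1-t}{1+t}e^{2u}\le1$. At a minimum it gives $\bar S\le S\le e^{2u}\bar g$, so $e^{2u}\ge1$. This also works if the extremum lies on a seam: there $du=0$, so a one-sided Hessian has the usual sign on a half-plane of directions, and hence on all directions.

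In particular $e^{2u}\le3$ and $S-\bar S\le4\bar g$. Along any unit speed geodesic of $\bar g$, \eqref{eq:change} now gives $2u''\le4+(u')^2$. So $f=e^{-u/2}\le1$ satisfies $f''\ge-1$, whence $1\ge f(0)+f'(0)s-s^2/2$ for all $s\in\R$. Taking $s=f'(0)$ we get $f'(0)^2\le2(1-f(0))\le u(0)$. Thus $|du|^2\le4ue^u\le8t$.
\end{proof}

\subsubsection*{Affine holonomies}

We attach a map $\widetilde X\to\Hyp^2\times\R^{2,1}$ to each of the surfaces $\Sigma_k$ and $\partial E$. Here $\Hyp^2\subset\R^{2,1}$ is the hyperboloid.

For $\Sigma_k$, let $D$ be the developing map of $h$, and let $Y$ be a primitive of $dD\circ B$. This $1$-form is closed: the tangential part of its differential vanishes since $B$ is Codazzi, and the normal part vanishes since $B$ is self-adjoint.

For $\partial E$, let $\bar D$ be the map that collapses the cylinders and then develops $m$. Let $\bar Y$ be a continuous map that is constant on each lifted hyperbolic piece and has $d\bar Y=\nu_\gamma\,d\theta$ on the strip over a geodesic $\gamma\subset\Hyp^2$. Here $\nu_\gamma\in\R^{2,1}$ is the constant unit normal of $\gamma$, pointing to the side of increasing $\theta$.

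The pairs $(D,Y)$ and $(\bar D,\bar Y)$ are equivariant under representations $\rho$ and $\bar\rho$ of $\pi_1\Sigma$ in $G=\mathrm{SO}_0(2,1)\ltimes\R^{2,1}\subset\mathrm{GL}_4(\R)$, which acts linearly on $\Hyp^2$ and affinely on $\R^{2,1}$. If $P\in G$ has hyperbolic linear part, let $\ell(P)$ be its translation length, and let $\nu\in\R^{2,1}$ be the left unit normal of its oriented axis. The linear part fixes $\nu$, so the \emph{Margulis invariant} $\tau(P)=\langle Py-y,\nu\rangle$ does not depend on $y$ \cite{Mrg83}. The functions $\ell$ and $\tau$ are smooth and invariant under conjugation.

\begin{lemma}\label{lem:periods}
For every essential simple closed curve $\alpha$,
\begin{align*}
\ell(\rho(\alpha))&=L_\alpha(m_k), & \tau(\rho(\alpha))&=-(1-t^2)\,\zeta_k(\tw_\alpha),\\
\ell(\bar\rho(\alpha))&=L_\alpha(m), & \tau(\bar\rho(\alpha))&=-d(L_\mu)_m(\tw_\alpha).
\end{align*}
\end{lemma}

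\begin{proof}
The lengths are clear. Realize $\alpha$ as a geodesic of $h$, respectively of $m$. On a thin collar, let $K$ be the Killing field extending $\alpha'$. Let $\chi$ be a function of the signed distance to $\alpha$ that increases from $0$ to $1$ in the direction $\nu$. The twist $\tw_\alpha$ is represented by the Lie derivative of the metric along $\chi K$, which is $d\chi\otimes K^\flat+K^\flat\otimes d\chi$.

The tensor $T=(\tr B)h-h(B\cdot,\cdot)$ is divergence free, and hence so is $T(K,\cdot)$. Its flux is therefore the same through all curves parallel to $\alpha$. By \eqref{eq:dL},
\[
(1-t^2)\,\zeta_k(\tw_\alpha)=\int T(K,\nabla\chi)\,da_h=\int_\alpha T(\alpha',\nu)\,ds=-\int_\alpha\langle dY,\nu\rangle=-\tau(\rho(\alpha)).
\]

The length of a component $\gamma$ of $\mu$ varies by $\int_\gamma d\chi(\gamma')\langle K,\gamma'\rangle\,ds$, and $\langle K,\gamma'\rangle$ is constant along each crossing of the collar. At a crossing, orient $\gamma$ so that $\gamma'=\cos\phi\,\alpha'+\sin\phi\,\nu$ with $\sin\phi>0$. We obtain Wolpert's cosine formula $dL_\mu(\tw_\alpha)=\sum\theta_\gamma\cos\phi$, summed over the crossings. On the other hand, when $\alpha$ crosses $\gamma$, the map $\bar Y$ changes by $\theta_\gamma(\sin\phi\,\alpha'-\cos\phi\,\nu)$. So $\tau(\bar\rho(\alpha))=-\sum\theta_\gamma\cos\phi$.
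\end{proof}

\begin{lemma}\label{lem:holonomy}
Suppose that $L_\alpha(m)+\iota(\alpha,\mu)\le\Lambda$. After conjugating $\rho$ and $\bar\rho$ separately,
\[
\|\bar\rho(\alpha)\|\le C,\qquad\|\rho(\alpha)-\bar\rho(\alpha)\|\le C\sqrt t,
\]
where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\sqrt{1-t^2}$ and $R=\varepsilon^{-1}d(D+Y)=\varepsilon^{-1}dD\circ(1+B)$. This is an isometry from $(T\widetilde X,g)$ to $D^*T\Hyp^2$. It is parallel, since by the Codazzi equation the Levi-Civita connection of $g$ is $(1+B)^{-1}\nabla^h(1+B)$. As $g+S=2(I+\II)$ and $g-S=2(\II+\III)$, we have
\begin{equation}\label{eq:R}
\langle dD,R\rangle=\tfrac\varepsilon2(g+S),\qquad\langle dY,R\rangle=\tfrac\varepsilon2(g-S).
\end{equation}
Similarly, $\bar R=d(\bar D+\bar Y)$ equals $d\bar D$ on the hyperbolic pieces and sends $(\partial_s,\partial_\theta)$ to $(\gamma',\nu_\gamma)$ on the strips. It is thus a continuous parallel isometry for $\bar g$. By Lemma~\ref{lem:S}~c), the barred objects satisfy \eqref{eq:R} with $\varepsilon=1$.

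Let $\beta\colon[0,l]\to\widetilde X$ be a unit speed lift of a shortest closed $\bar g$-geodesic homotopic to $\alpha$. Then $l\le\Lambda$, as one sees by extending the $m$-geodesic $\alpha$ straight across the cylinders. Let $(e_1=\beta',e_2)$ be the positive $\bar g$-orthonormal frame along $\beta$; it is $\bar g$-parallel and periodic. Put $v_i=R(e^{-u}e_i)$, and let $F(s)\in G$ have linear part $(D,v_1,v_2)$ and translation part $Y$. Then $F'=FA$, where the matrix $A(s)$ is determined by
\[
D'=p_1v_1+p_2v_2,\quad Y'=r_1v_1+r_2v_2,\quad v_1'=p_1D+\varpi v_2,\quad v_2'=p_2D-\varpi v_1 .
\]
By \eqref{eq:R} and the conformal change of the Levi-Civita connection,
\[
p_i=\tfrac\varepsilon2e^{-u}(g+S)(e_1,e_i),\qquad
r_i=\tfrac\varepsilon2e^{-u}(g-S)(e_1,e_i),\qquad
\varpi=-du(e_2).
\]
Define $\bar F$ and $\bar A$ in the same way from the barred objects, with $u=0$ and $\varepsilon=1$. After moving each of the two pairs by an element of $G$, we may assume $F(0)=\bar F(0)=1$. Then $F(l)=\rho(\alpha)$ and $\bar F(l)=\bar\rho(\alpha)$.

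By Lemma~\ref{lem:C1} and the bounds $-g\le S\le g$, the matrices $A$ and $\bar A$ are bounded by a universal constant. So $F^{\pm1}$ and $\bar F^{\pm1}$ are bounded in terms of $\Lambda$. Lemma~\ref{lem:C1} and \eqref{eq:change} also give $\varepsilon e^{-u}=1+O(t)$, $g=\bar g+O(t)$ and $S=\bar S+2\Hess u+O(t)$, with universal constants. Since $e_i$ is parallel, $\Hess u(e_1,e_i)=(du(e_i))'$. Hence
\[
p_i-\bar p_i=(du(e_i))'+O(t),\qquad
r_i-\bar r_i=-(du(e_i))'+O(t),\qquad
\varpi-\bar\varpi=O(\sqrt t).
\]
As $du$ is continuous and $O(\sqrt t)$, the primitive $Z(s)=\int_0^s(A-\bar A)$ is $O((1+\Lambda)\sqrt t)$. It remains to integrate over $[0,l]$ the identity
\[
(F\bar F^{-1})'=FZ'\bar F^{-1}=(FZ\bar F^{-1})'-F(AZ-Z\bar A)\bar F^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, part ii)]
Fix a relatively compact open set $U\subset\Ends(\Sigma)$ and an essential simple closed curve $\alpha$. On $U$, the function $L_\alpha(m)+\iota(\alpha,\mu)$ is bounded above, and $L_\alpha(m)$ is bounded away from $0$. So, for the ends in $U$ that are bent along multicurves, the elements $\bar\rho(\alpha)$ of Lemma~\ref{lem:holonomy} lie in a fixed compact set of elements with hyperbolic linear part. The functions $\ell$ and $\tau$ are Lipschitz near this set. By Lemmas~\ref{lem:periods} and~\ref{lem:holonomy}, there are $C,t_0>0$, depending only on $U$ and $\alpha$, such that
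\begin{equation}\label{eq:estimate}
|L_\alpha(m_k)-L_\alpha(m)|+|\zeta_k(\tw_\alpha)-d(L_\mu)_m(\tw_\alpha)|\le C\sqrt t\qquad\text{for }t\le t_0 .
\end{equation}
Here the factor $1-t^2$ has been absorbed in the error.

For fixed $k$ the left-hand side is continuous in $E$. Indeed $dL\circ\Th$ is continuous, and so is $\Psi_k$, by \eqref{eq:dL} and the smooth dependence of $(h,b)$ on $\Phi_k(E)$. Ends bent along multicurves are dense by Theorem~\ref{thm:thurston}, so \eqref{eq:estimate} holds on all of $U$.

The first term of \eqref{eq:estimate} shows that $m_k\to m$ uniformly on $U$. Over a neighbourhood of any point of $\Teich^\hyp$, finitely many of the functions $L_\alpha(m)$ and $\zeta(\tw_\alpha)$ are coordinates on $T^*\Teich^\hyp$. So \eqref{eq:estimate} gives the statement, with error $O(\sqrt t)=O((k+1)^{1/4})$.
\end{proof}

\section{Volumes and symplectic structures}\label{sec:volumes}

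We now recover the other results of \cite{Maz24}. The method, which is to differentiate a relative volume, is that of \cite{KS09,Maz24}. The difference is that we measure the volume from a second leaf rather than from $\partial E$, so that all boundaries are smooth.

Let $\HH_k$ be the integral of $H=\tr B$ over the leaves of curvature $k$, with respect to $da_I$. If $M$ is convex co-compact, let $M_k$ be the compact region bounded by these leaves, and set $W_k=V(M_k)-\frac14\HH_k$ and $V_k^*=V(M_k)-\frac12\HH_k$. We denote by $\lambda^\conf,\lambda^\hyp$ the Liouville forms of the two cotangent bundles, and by $\omega^\conf,\omega^\hyp$ their differentials. As a covector, $q$ takes the value $\frac14\int\langle\delta g,\re q\rangle_g\,da_g$ on the variation of a metric $g$ in its conformal class.

\begin{theorem}[{\cite[Theorems B--F]{Maz24}}]
\leavevmode
\begin{enumerate}[i)]
\item When $M$ varies, $\delta V_k^*=-\frac12\zeta_k(\delta m_k)$ and $\delta W_k=-\frac12d(\ext_{\mathcal F_k})(\delta c_k)$, where $\ext_{\mathcal F_k}$ is the extremal length of the horizontal foliation of $q_k$.
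\item The renormalized volume is $V_R(M)=\lim_{k\to0}\big(W_k-\pi|\chi(\partial M)|\arctanh t\big)$.
\item For all $k,k'\in(-1,0)$ we have $2\Phi_k^*\omega^\conf=\Psi_{k'}^*\omega^\hyp$.
\item Applied to the ends of $M$, each of $\Phi_k$ and $\Psi_k$ embeds the space of convex co-compact structures on $M$ as a Lagrangian submanifold.
\item The vector fields $\partial_k\Phi_k\circ\Phi_k^{-1}$ and $\partial_k\Psi_k\circ\Psi_k^{-1}$ are Hamiltonian, with Hamiltonians $-\frac1{8(k+1)}\HH_k\circ\Phi_k^{-1}$ and $-\frac1{2k}\HH_k\circ\Psi_k^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Section~\ref{subsec:phi}, the leaves depend smoothly on $(k,E)$. On $(-1,0)\times\Ends(\Sigma)$, consider the function $\HH=\HH_k(E)$ and the pullbacks $\Theta^\conf,\Theta^\hyp$ of $\lambda^\conf,\lambda^\hyp$ by the maps $\Phi_k(E),\Psi_k(E)$.

With $\hat g=h(b\cdot,\cdot)$ we have $\HH=\frac t{1-t^2}\int\tr_{\hat g}h\,da_{\hat g}$. Varying $h$ in this integral gives $2\,dL_{m_k^*}(\delta h)$, by \eqref{eq:dL} and $b^{-1}=\tr b-b$. Varying $\hat g$ gives $-\int\langle\delta\hat g,2\re h^{2,0}\rangle_{\hat g}\,da_{\hat g}$. Therefore
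\begin{equation}\label{eq:dH}
d\HH=2\Theta^\hyp-4\Theta^\conf+\Big(\frac1{2(k+1)}-\frac1k\Big)\HH\,dk .
\end{equation}
For a compact hyperbolic manifold with smooth boundary, the Schl\"afli formula \cite{RS99} reads $\delta V=\frac12\int(\delta H+\frac12\langle\delta I,\II\rangle)\,da$. Since $\delta\,da=\frac12\langle\delta I,I\rangle\,da$, the quantity $V-\frac12\int H\,da$ varies by $\frac14\int\langle\delta I,\II-HI\rangle\,da$. On a leaf $I=-h/k$, so by \eqref{eq:dL} this integral equals
\begin{equation}\label{eq:dV}
-\frac12\Theta^\hyp+\frac{\HH}{4k}\,dk .
\end{equation}

Fix $k$ and sum over the ends of $M$. Then \eqref{eq:dH} and \eqref{eq:dV} give $dV_k^*=-\frac12\Theta^\hyp$ and $dW_k=-\Theta^\conf$. Gardiner's formula $d(\ext_{\mathcal F_k})_{c_k}=2q_k$ \cite[Theorem~8]{Gar84} yields i). The same identities show that the maps in iv) are isotropic. They are embeddings of half dimension, because the conformal boundary parametrizes the convex co-compact structures \cite{Mar74} and because $\Phi_k$ and $\Psi_k$ are diffeomorphisms (for $\Psi_k$ see \cite[Proposition~1.10]{BMS15}).

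Next fix $k'$ and apply \eqref{eq:dV} to both boundary components of the region between $\Sigma_{k'}$ and $\Sigma_k$. It follows that $\Theta^\hyp-\frac{\HH}{2k}dk-\Psi_{k'}^*\lambda^\hyp$ is closed. Together with \eqref{eq:dH}, this gives
\[
d\Theta^\hyp-d\Big(\frac{\HH}{2k}\Big)\wedge dk=\Psi_{k'}^*\omega^\hyp=2\,d\Theta^\conf-d\Big(\frac{\HH}{4(k+1)}\Big)\wedge dk .
\]
Restricting to constant $k$ proves iii). Contracting with $\partial_k$ before restricting proves v).

Finally, we recall the definition of $V_R$ \cite{KS08}. For a smooth convex region, $V-\frac14\int H\,da$ is a function $W(g)$ of the metric at infinity of its boundary, and $W(e^{2r}g)=W(g)+\pi|\chi(\partial M)|r$ for constant $r$. This rule extends $W$ to all conformal metrics, continuously in the smooth topology, and $V_R=W(\sigma_0)$. The expression in ii) is thus $W(\frac{1-t}{1+t}g_k)=W(e^{-2w}\sigma_0)$, and $w\to0$ smoothly by Section~\ref{subsec:phi}.
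\end{proof}

\end{document}
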